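# A short proof that five-point Riesz minimizers tend to the square pyramid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko, Hardin and Saff proved that, as $s\to\infty$, the five-point configurations of minimal Riesz $s$-energy on $S^2$ tend to the square pyramid with its base on the equator. We derive this from one elementary inequality, valid for every configuration and every exponent. The proof needs no classification of best packings, no trigonometry and no case analysis. It gives the leading term of the minimal energy in the same step.

## 1. The theorem

For $s>0$ and a set $X$ of five points on the unit sphere $S^2\subset\mathbb R^3$, let
$$E_s(X)=\sum_{x\ne y}|x-y|^{-s},$$
where the sum is over ordered pairs of points of $X$. Let $\mathcal E_s$ be the minimum of $E_s$, and let $Q=\{\pm e_1,\pm e_2,e_3\}$.

**Theorem** (Bondarenko, Hardin and Saff [2, Theorems 7 and 10]). *Every cluster point, as $s\to\infty$, of five-point $s$-energy minimizers on $S^2$ is isometric to $Q$. Moreover, $2^{s/2}\mathcal E_s\to 8$.*

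### Earlier work

The only earlier proof I know is the original one in [2]. It has five ingredients:

1. the quoted result that cluster points of minimizers are best packings;
2. the quoted classification of the five-point best packings of $S^2$, which form an infinite family;
3. a trigonometric estimate of the energy near each best packing other than $Q$;
4. an auxiliary one-variable minimization lemma;
5. a trial configuration that bounds the minimal energy from above.

The limit $8$ is then deduced from the first assertion by a further case analysis.

Melnyk, Knop and Smith [3] observed numerically that the minimizer is a square pyramid for all $s>15.048\ldots$. Schwartz [5] gave a computer-assisted determination of the minimizers for $0<s<15+25/512$, a range that does not bear on the limit $s\to\infty$.

Two recent papers treat related objectives. Alcala et al. [1] use Radon's theorem and convexity to study $d+2$ to $2d$ points on $S^{d-1}$, and they minimize a cross-entropy loss among best packings. Zlatanov [6] obtains the leading constant $8$ for the Gaussian energy of $d+2$ points on $S^{d-1}$. I have not compared the lemma below with his proof of that bound, and I claim no priority for the constant in any dimension.

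### What is new

The contribution is the proof. Ingredients 1–4 and the further case analysis are replaced by the lemma below, which shows directly that small energy forces two disjoint, nearly antipodal pairs. From [2] I keep only the trial configuration, whose energy is recomputed here. No result from the literature is assumed. The lemma also gives a rate of convergence, which [2] does not (Section 3).

The lemma begins with a classical idea: take a Radon partition [4] and form the inner product of its two sides. This is a standard way to show that $\mathbb R^d$ does not contain $d+2$ pairwise obtuse vectors. Here the Radon weights are used to average the terms of the energy, and are then bounded by the diameters of the two parts.

## 2. The proof

Put $p=s/2$. Since $|x-y|^2=2(1-x\cdot y)$ for unit vectors, we have $2^{s/2}E_s(X)=2F$, where
$$F=F_p(X)=\sum_{\{x,y\}\subset X}(1-x\cdot y)^{-p}$$
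is a sum over the ten unordered pairs. A convex function lies above its tangent line, so
$$1+pt\le(1-t)^{-p}\qquad(t<1).\tag{1}$$

**Lemma.** *For every $p>0$, every five-point set $X\subset S^2$ has a partition into nonempty sets $A$ and $B$ such that*
$$\operatorname{diam}A\cdot\operatorname{diam}B\cdot F\ \ge\ 16\Bigl(1-\frac{F^2}{p}\Bigr).$$

*Proof.* The five vectors $(x,1)\in\mathbb R^4$, $x\in X$, satisfy a nontrivial linear relation. Let $A$ consist of the points with positive coefficient, and let $B$ consist of the others. Moving the terms of $B$ to the other side and rescaling gives weights $\lambda_x\ge0$ with
$$\sum_{a\in A}\lambda_a=\sum_{b\in B}\lambda_b=1,\qquad \sum_{a\in A}\lambda_a a=\sum_{b\in B}\lambda_b b=:z.$$
Put $r=|z|\le1$ and
$$W=\sum_{a\in A,\ b\in B}\lambda_a\lambda_b\,(1-a\cdot b)^{-p}.$$
The products $\lambda_a\lambda_b$ sum to $1$, and $\sum\lambda_a\lambda_b\,a\cdot b=z\cdot z=r^2$. Hence, by (1),
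$$1+pr^2\le W\le F.\tag{2}$$

For $a\in A$ we have $a-z=\sum_{a'\in A\setminus\{a\}}\lambda_{a'}(a-a')$, so
$$1-r\le|a-z|\le(1-\lambda_a)\operatorname{diam}A.$$
Multiply by $4\lambda_a$ and use $4\lambda_a(1-\lambda_a)\le1$. Doing the same in $B$, we get
$$4\lambda_a(1-r)\le\operatorname{diam}A,\qquad 4\lambda_b(1-r)\le\operatorname{diam}B.\tag{3}$$
Apply (3) to each term of $W$, and then use (2):
$$\operatorname{diam}A\cdot\operatorname{diam}B\cdot F\ \ge\ 16(1-r)^2W\ \ge\ 16(W-2rW)\ \ge\ 16(1+pr^2-2rF).$$
Finally, $pr^2-2rF\ge-F^2/p$, because $(pr-F)^2\ge0$. ∎

**Proof of the theorem.** For each $s$, let $X$ be any minimizer and write $F=F_p(X)$. All limits are taken as $s\to\infty$.

As in [2], compare $X$ with the pyramid consisting of $e_3$ and the four points $(\pm\sqrt{1-h^2},0,-h)$, $(0,\pm\sqrt{1-h^2},-h)$, where $0<h<1$. This gives
$$F\le4(1-h^2)^{-p}+4(1+h)^{-p}+2(2-2h^2)^{-p}.\tag{4}$$
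For $h=p^{-2/3}$ we have $ph^2\to0$ and $ph\to\infty$, so the three terms tend to $4$, $0$ and $0$. Thus $F\le4+o(1)$.

The lemma now gives
$$\operatorname{diam}A\cdot\operatorname{diam}B\cdot F\ge16-o(1).$$
The three factors are at most $2$, $2$ and $4+o(1)$, respectively. Therefore
$$\operatorname{diam}A\to2,\qquad\operatorname{diam}B\to2,\qquad F\to4.$$
The last limit says that $2^{s/2}\mathcal E_s\to8$.

Since $A$ and $B$ are disjoint, we can label the points of $X$ so that $|x_1-x_2|\to2$ and $|x_3-x_4|\to2$. Also, (1) gives $x_i\cdot x_j\le F/p\to0$ for $i\ne j$. Given a cluster point, pass to a sequence converging to it along which each $x_i$ converges. The five limits have the form
$$u,\ -u,\ v,\ -v,\ w,$$
and their pairwise inner products are nonpositive. In particular, $\pm u\cdot v$, $\pm u\cdot w$ and $\pm v\cdot w$ are all at most $0$. So $u,v,w$ are orthonormal, and the cluster point is isometric to $Q$. ∎

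## 3. By-products

Nothing in this section is needed for the theorem.

**Corollary.** *Let $\delta=(\log s)/\sqrt s$. As $s\to\infty$, we have $2^{s/2}\mathcal E_s=8+O(\delta^2)$, and every minimizer lies, point by point, within $O(\delta)$ of an isometric copy of $Q$.*

*Proof.* Take $h=(\log p)/p$ in (4). The first term is $4+O(\delta^2)$ and the other two are $O(1/p)$, so $F\le4+O(\delta^2)$. The lemma gives $\operatorname{diam}A\cdot\operatorname{diam}B\cdot F\ge16-O(1/p)$. Hence $F=4+O(\delta^2)$, and both diameters are $2-O(\delta^2)$.

Label the points so that $|x_1-x_2|=\operatorname{diam}A$ and $|x_3-x_4|=\operatorname{diam}B$. Since $|x+y|^2=4-|x-y|^2$ for unit vectors, both $|x_1+x_2|$ and $|x_3+x_4|$ are $O(\delta)$. For $j\ge3$,
$$F/p\ \ge\ x_1\cdot x_j=(x_1+x_2)\cdot x_j-x_2\cdot x_j\ \ge\ -|x_1+x_2|-F/p,$$
so $x_1\cdot x_j=O(\delta)$. Likewise $x_3\cdot x_5=O(\delta)$. The Gram–Schmidt process therefore moves $x_1,x_3,x_5$ by $O(\delta)$ to an orthonormal triple $u,v,w$. Then $x_2$ and $x_4$ are within $O(\delta)$ of $-u$ and $-v$. ∎

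**Near-minimizers.** The proof of the theorem used minimality only to obtain $F\le4+o(1)$. So the conclusion about cluster points holds for every family $X_s$ with $2^{s/2}E_s(X_s)\le8+o(1)$.

**The mesh ratio.** As noted in [2], the covering radius of $Q$ equals its minimum distance $\sqrt2$. Indeed, every point of $S^2$ is within $\sqrt2$ of $e_1$ or $-e_1$, and $-e_3$ is at distance exactly $\sqrt2$ from $Q$. Thus every cluster point has mesh ratio $1$.
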